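\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,bbm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbbm{1}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cP{\mathcal{P}}
\newcommand\fC{\mathfrak{C}}
\newcommand\go{\mathsf{I}}
\newcommand\rev{\mathrm{rev}}
\newcommand\htr{\operatorname{Tr}_{\mathrm h}}
\newcommand\ltr{\operatorname{Tr}_{\mathrm h}^{\tau}}
\newcommand\vtr{\operatorname{Tr}_{\mathrm v}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
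\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}

\numberwithin{equation}{section}
\allowdisplaybreaks
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title{Affinization, horizontal trace, and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mousaaid and Savage constructed an isomorphism between the affinization of a rigid monoidal category $\cC$ and its horizontal trace. We determine exactly when this isomorphism exists. For arbitrary $\cC$, the affinization maps to the horizontal trace with its Dehn twists inverted, and we show that this functor is an isomorphism if and only if the Karoubi envelope of $\cC$ is left rigid. (For linear categories, necessity requires a mild finiteness condition.) It follows that the theorem of Mousaaid and Savage has a converse for braided categories, up to Karoubi completion, although it also holds for some categories that are not rigid. We then construct a finite braided category that does not embed in its affinization, contrary to their expectation, and we show that the existence of such an embedding is undecidable.
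\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to settle when two models for the category of string diagrams on the cylinder agree. For a strict monoidal category $\cC$, the two models are the following:
\begin{itemize}[wide]
\item \emph{The affinization} $\Aff(\cC)$ of \cite{MS21} is defined by generators and relations. The new generators are invertible, and they carry a strand once around the cylinder.
\item \emph{The horizontal trace} $\htr(\cC)$ of \cite[\S2.4]{BHLZ17} is defined by a formula. A morphism from $X$ to $Y$ is a class of morphisms $X \otimes Z \to Z \otimes Y$ in $\cC$.
\end{itemize}
Mousaaid and Savage proved in \cite[Th.~9.4]{MS21} that the two are canonically isomorphic if $\cC$ is rigid, and they gave examples where the two differ. The closest related result is due to Beliakova, Putyra, and Wehrli \cite[\S3.1]{BPW19}. They showed that the horizontal trace carries a preshadow, which is a shadow if there are right duals and is universal if there are left duals. Later work has described the first model by universal properties, in terms of shadows \cite{HR21} and of braided module categories \cite{SSS26}. All the comparison results that we know give \emph{sufficient} conditions. We give conditions that are necessary and sufficient.

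The Dehn twists of the cylinder form a natural endomorphism $\tau$ of the identity functor of $\htr(\cC)$. Inverting $\tau$ gives a category $\ltr(\cC)$, and for every $\cC$ we obtain a comparison functor $\Theta \colon \Aff(\cC) \to \ltr(\cC)$. Our main result (Theorem~\ref{main}) is that
\[
\Theta \text{ is an isomorphism}
\iff \Theta \text{ is surjective on } \End(\one)
\iff \Kar(\cC) \text{ is left rigid},
\]
where $\Kar(\cC)$ is the Karoubi envelope. This holds for every strict monoidal category. It also holds for the linear versions of the constructions, provided that the endomorphism rings of $\cC$ satisfy polynomial identities, for instance because they are finite over their centers. The essential new step is to \emph{produce} duals from the surjectivity of $\Theta$. We do this by showing that a closed diagram in $\Aff(\cC)$, when cut open, gives an endomorphism some power of which is nuclear (Proposition~\ref{power}).

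Under the same assumptions, we deduce the exact range of validity of the isomorphism of \cite[Th.~9.4]{MS21}; see Theorem~\ref{exact}.
\begin{itemize}
\item It exists if and only if $\Kar(\cC)$ is left rigid and $\tau$ is invertible.
\item If $\cC$ is braided, it exists if and only if $\Kar(\cC)$ is rigid.
\item It exists for both $\cC$ and its reverse if and only if $\Kar(\cC)$ is rigid.
\end{itemize}
The examples of Section~\ref{sec:examples} show that these statements are sharp. There is a Karoubian category that is not rigid, but whose affinization is its horizontal trace (Proposition~\ref{nonrigid}). Left rigidity does not force $\tau$ to be invertible (Example~\ref{successor}). In the linear setting, the finiteness condition cannot be dropped from Theorem~\ref{main} (Example~\ref{Weyl}).

We next consider the functor $\cC \to \Aff(\cC)$. It is faithful for balanced $\cC$ by \cite[Cor.~3.4]{MS21}, and the authors of that paper expected it to be faithful without this assumption. We confirm this for rigid braided categories (Proposition~\ref{faithful}), but show that it fails for a braided category with twenty isomorphism classes of nonzero objects (Theorem~\ref{plane}). Using a theorem of Slofstra, we then prove that faithfulness is undecidable for finite braided categories, and that every finitely presented group appears in the affinization of a finite symmetric category (Theorem~\ref{wild}). The horizontal traces of all these categories have finitely generated morphism spaces. We end by extending the main theorem to 2-categories (Section~\ref{sec:2cat}).

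\section{The comparison functor\label{sec:compare}}

All categories are essentially small, $\kk$ is a commutative ring, and $\cC$ is a strict monoidal category with unit object $\one$. We treat two settings at once. In the \emph{ordinary} setting there is no further structure. In the \emph{linear} setting, $\cC$ is $\kk$-linear, and all functors, presentations, and quotients are $\kk$-linear. In the ordinary setting, every sum below is understood to have exactly one term.

We write $XY$ for $X \otimes Y$ and $XfY$ for $1_X \otimes f \otimes 1_Y$. Composition is denoted $\circ$, and it binds less tightly than juxtaposition. As in \cite{MS21}, a \emph{left dual} of $Z$ is an object $V$ with morphisms $\one \to ZV$ and $VZ \to \one$ satisfying the two zigzag identities. In this case, $Z$ is a \emph{right dual} of $V$.

The \emph{affinization} $\Aff(\cC)$ is generated over $\cC$ by invertible morphisms $\xi_{X,Y} \colon XY \to YX$, called \emph{coils}, with the relations
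\begin{gather}
\label{coil1} \xi_{X,YZ} = \xi_{ZX,Y} \circ \xi_{XY,Z}, \\
\label{coil2} \xi_{X_2,Y_2} \circ (g \otimes f) = (f \otimes g) \circ \xi_{X_1,Y_1},
\end{gather}
for $g \colon X_1 \to X_2$ and $f \colon Y_1 \to Y_2$ in $\cC$. Taking $Y = Z = \one$ in \eqref{coil1} gives $\xi_{X,\one} = 1_X$. We set $\xi_X = \xi_{\one,X}$.

The objects of the \emph{horizontal trace} $\htr(\cC)$ are those of $\cC$. The morphisms $X \to Y$ are obtained from the disjoint union (in the linear setting, the direct sum) of the $\Hom_\cC(XZ,ZY)$ over all $Z$ by imposing
\begin{equation} \label{slide}
[Z, f \circ Xg] = [Z', gY \circ f], \qquad g \colon Z \to Z',\quad f \colon XZ' \to ZY.
\end{equation}
They are composed by the rule
\begin{equation} \label{comp}
[Z',g] \circ [Z,f] = [ZZ', Zg \circ fZ'].
\end{equation}
For a morphism $f$ of $\cC$, we often write $f$ for $[\one,f]$. By \eqref{slide}, $\End_{\htr(\cC)}(\one)$ is the \emph{vertical trace} $\vtr(\cC)$, which consists of the endomorphisms of $\cC$ modulo $f \circ g = g \circ f$. Define
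\[
\rho_{X,Y} = [Y,1_{YXY}] \colon YX \to XY, \qquad \tau_X = \rho_{\one,X} \colon X \to X.
\]
We call $\tau_X$ the \emph{Dehn twist}. Part~(a) of the next lemma is contained in \cite[\S3.1]{BPW19} and in the proof of \cite[Th.~9.4]{MS21}.

\begin{lem} \label{rho}
\begin{enumerate}
\item We have $\rho_{X,YZ} = \rho_{XY,Z} \circ \rho_{ZX,Y}$ and $\rho_{X_2,Y_2} \circ (f \otimes g) = (g \otimes f) \circ \rho_{X_1,Y_1}$, for $f,g$ as in \eqref{coil2}.
\item The $\tau_X$ form a natural endomorphism of the identity functor of $\htr(\cC)$, and $\tau_\one = 1_\one$.
\end{enumerate}
\end{lem}

\begin{proof}
The first identity in (a) is a case of \eqref{comp}. The second is \eqref{slide}, applied to the morphisms $f$ and $Y_1gY_2$. For (b), let $f \colon XZ \to ZY$. Applying \eqref{slide} to $f$ and $1_{XZY}$ gives
\[
[Z,f] \circ \tau_X = [XZ,Xf] = [ZY,fY] = \tau_Y \circ [Z,f]. \qedhere
\]
\end{proof}

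\begin{defin}[Localized horizontal trace]
Let $\ltr(\cC)$ be the category obtained from $\htr(\cC)$ by inverting all the $\tau_X$.
\end{defin}

By Lemma~\ref{rho}(b), this is a central localization. Thus a morphism $X \to Y$ in $\ltr(\cC)$ is a fraction $\phi \circ \tau_X^{-n}$ with $\phi$ in $\htr(\cC)$ and $n \in \N$. It equals $\psi \circ \tau_X^{-m}$ if and only if $\phi \circ \tau_X^{m+l} = \psi \circ \tau_X^{n+l}$ for some $l \in \N$. In particular,
\begin{equation} \label{unit}
\End_{\ltr(\cC)}(\one) = \vtr(\cC).
\end{equation}

\begin{prop}
There is a unique functor $\Theta \colon \Aff(\cC) \to \ltr(\cC)$ that fixes objects and satisfies
\begin{equation} \label{Theta}
f \mapsto [\one,f] \quad (f \text{ in } \cC), \qquad \xi_{X,Y}^{-1} \mapsto \rho_{X,Y}.
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{rho}(a) gives $\rho_{Y,X} \circ \rho_{X,Y} = \tau_{YX}$ for all $X,Y$. Hence the $\rho_{X,Y}$ are invertible in $\ltr(\cC)$. By the same lemma, their inverses satisfy \eqref{coil1} and \eqref{coil2}.
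\end{proof}

We say that $\Aff(\cC)$ and $\htr(\cC)$ are \emph{canonically isomorphic} if \eqref{Theta} defines an isomorphism $\Aff(\cC) \to \htr(\cC)$. This is the conclusion of \cite[Th.~9.4(c)]{MS21}. It holds if and only if $\tau$ is invertible in $\htr(\cC)$ and $\Theta$ is an isomorphism. We do not consider abstract isomorphisms that ignore the coils.

\section{Nuclear morphisms\label{sec:nuclear}}

A morphism $f \colon Z \to Z'$ of $\cC$ is \emph{nuclear} if it is a finite sum
\begin{equation} \label{nuc}
f = \sum_i Z'\epsilon_i \circ \eta_i Z, \qquad \eta_i \colon \one \to Z'V_i, \quad \epsilon_i \colon V_iZ \to \one.
\end{equation}
This is a standard notion, also known as \emph{trace class} or \emph{thick}; see, for example, \cite{ST12}. Nuclear morphisms form an ideal, since $g \circ f \circ h$ is given by the morphisms $gV_i \circ \eta_i$ and $\epsilon_i \circ V_ih$. A \emph{dual basis} of $Z$ is a family $(V_i,\eta_i,\epsilon_i)$ satisfying \eqref{nuc} for $f = 1_Z$.

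Let $\Kar(\cC)$ be the idempotent completion of $\cC$ or, in the linear setting, of its additive envelope. The following lemma is well known.

\begin{lem} \label{basis}
An object of $\cC$ has a dual basis if and only if it has a left dual in $\Kar(\cC)$. Every object of $\cC$ has a dual basis if and only if $\Kar(\cC)$ is left rigid.
\end{lem}

\begin{proof}
If $Z$ has a left dual in $\Kar(\cC)$, then the components of the unit and counit form a dual basis. Conversely, a dual basis gives $\eta \colon \one \to ZV$ and $\epsilon \colon VZ \to \one$, where $V = \bigoplus_i V_i$, with $Z\epsilon \circ \eta Z = 1_Z$. Put $e = \epsilon V \circ V\eta$. The interchange law gives $Ze \circ \eta = \eta$ and $\epsilon \circ eZ = \epsilon$, and hence $e \circ e = \epsilon V \circ V(Ze \circ \eta) = e$. So the image of $e$ is a left dual of $Z$.

If all identity morphisms of $\cC$ are nuclear, then so are those of $\Kar(\cC)$, because nuclear morphisms form an ideal. The second assertion now follows from the first, applied to $\Kar(\cC)$.
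\end{proof}

The next result is the source of all our necessary conditions.

\begin{prop} \label{power}
Every element in the image of $\Theta \colon \End_{\Aff(\cC)}(\one) \to \vtr(\cC)$ is a sum of classes $[Z,F]$ such that some power of $F \colon Z \to Z$ is nuclear.
\end{prop}

\begin{proof}
By \eqref{coil1}, we have $\xi_{XY} = \xi_{Y,X} \circ \xi_{X,Y}$. Therefore $\xi_{X,Y} \circ \xi_{XY} = \xi_{YX} \circ \xi_{X,Y}$. Together with \eqref{coil2}, this shows that the family $(\xi_X)$ commutes with all morphisms of $\Aff(\cC)$. In a composite of generators with domain $\one$, we can thus replace each $\xi_{X,Y}$ by $\xi_{Y,X}^{-1} \circ \xi_{XY}$ and move $\xi_{XY}$ to the domain, where it becomes $\xi_\one = 1_\one$. So every endomorphism of $\one$ is a sum of composites
\[
\phi = f_n \circ \xi_{X_n,Y_n}^{-1} \circ f_{n-1} \circ \dotsb \circ f_1 \circ \xi_{X_1,Y_1}^{-1} \circ f_0.
\]
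Here $f_k \colon X_kY_k \to Y_{k+1}X_{k+1}$ is a morphism of $\cC$, and $X_0 = Y_0 = X_{n+1} = Y_{n+1} = \one$. Inserting $\xi_{\one,\one}^{-1}$ if necessary, we may assume that $n \ge 1$.

For $0 \le k \le n$, put $P_k = Y_1 \dotsm Y_k$ and $Q_k = Y_{k+1} \dotsm Y_n$, and let $Z = P_kQ_k$. By \eqref{comp},
\[
\Theta(\phi) = [Z,F], \qquad \text{where } F = F_n \circ \dotsb \circ F_0, \quad F_k = P_k f_k Q_k.
\]
Let $1 \le k \le n$. The morphisms $F_0,\dotsc,F_{k-1}$ are the identity on the rightmost factor $Q_{k-1}$, and $F_k,\dotsc,F_n$ are the identity on the leftmost factor $P_k$. Hence
\begin{equation} \label{cut}
F = P_k b_k \circ a_k Q_{k-1} \quad \text{for some } a_k \colon P_{k-1} \to P_kX_k, \quad b_k \colon X_kQ_{k-1} \to Q_k.
\end{equation}

We claim that, for $0 \le k \le n$, there are an object $V_k$ and morphisms $u_k \colon \one \to P_kV_k$ and $v_k \colon V_kZ \to Q_k$ such that $F^k = P_kv_k \circ u_kZ$. For $k=0$, take $V_0 = \one$ and identity morphisms. For $k \ge 1$, induction, \eqref{cut}, and the interchange law give
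\begin{align*}
F^k &= P_kb_k \circ a_kQ_{k-1} \circ P_{k-1}v_{k-1} \circ u_{k-1}Z \\
&= P_k(b_k \circ X_kv_{k-1}) \circ (a_kV_{k-1} \circ u_{k-1})Z.
\end{align*}
This proves the claim, with $V_k = X_kV_{k-1}$. Since $P_n = Z$ and $Q_n = \one$, the case $k=n$ says that $F^n$ is nuclear.
\end{proof}

In the linear setting, we need to know that nilpotent endomorphisms do not span the vertical trace. Recall that a ring is \emph{PI} if it satisfies a monic polynomial identity. Any ring that is finitely generated as a module over its center is PI. Kaplansky's theorem states that a primitive PI ring is simple and finite dimensional over its center. See \cite[Ch.~13]{MR01} for both facts.

\begin{lem} \label{PI}
Let $\cD$ be a $\kk$-linear category whose endomorphism rings are PI, and let $Z$ be an object with $1_Z \ne 0$. Then there is $f \in \End_\cD(Z)$ whose class in $\vtr(\cD)$ is not a sum of classes of nilpotent endomorphisms.
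\end{lem}

\begin{proof}
We may assume that $\cD$ is small. By Zorn's lemma, $\Hom_\cD(Z,-)$ has a maximal subfunctor not containing $1_Z$. The quotient $L$ is a simple functor to $\kk$-modules with $L(Z) \ne 0$. Let $\Delta$ be the division ring $\End(L)$, and let $K$ be its center.

Apply the Jacobson density theorem to the simple module $\bigoplus_X L(X)$ over the (possibly non-unital) ring $\bigoplus_{X,Y} \Hom_\cD(X,Y)$. It shows that $\End_\cD(X)$ acts on $L(X)$ as a dense ring of $\Delta$-linear maps. If $L(X) \ne 0$, this ring is primitive and PI, and its commutant is $\Delta$. By Kaplansky's theorem, it is all of $\End_\Delta(L(X))$, and $\dim_\Delta L(X)$ and $\dim_K \Delta$ are finite.

For $f \in \End_\cD(X)$, let $t(f) \in K$ be the reduced trace of $L(f)$, taken to be zero if $L(X) = 0$. For $f \colon X \to Y$ and $g \colon Y \to X$, computing in $\End_\Delta(L(X) \oplus L(Y))$ gives $t(f \circ g) = t(g \circ f)$. Thus $t$ defines a $\kk$-linear map $\vtr(\cD) \to K$. It kills nilpotent endomorphisms. It does not kill $\End_\cD(Z)$, since the reduced trace of a central simple algebra is nonzero.
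\end{proof}

Finally, dual bases allow us to close up a strand. Let $b_{X,V} \colon XV \to VX$ denote either the coils in $\Aff(\cC)$ or a braiding on $\cC$. Given a dual basis of $Z$ and $f \colon XZ \to ZY$ in $\cC$, define
\begin{equation} \label{closure}
\cl_b(Z,f) = \sum_i \epsilon_iY \circ V_if \circ b_{XZ,V_i} \circ X\eta_i \colon X \to Y.
\end{equation}
For $b = \xi$ and a left dual of $Z$, this is the formula of \cite[Th.~9.4(b)]{MS21}.

\begin{lem} \label{close}
Suppose $Z$ and $Z'$ have dual bases, and let $f,g$ be as in \eqref{slide}. Then
\[
\cl_b(Z, f \circ Xg) = \cl_b(Z', gY \circ f).
\]
In particular, \eqref{closure} does not depend on the dual basis, and $\cl_b(\one,f) = f$.
\end{lem}

\begin{proof}
Let the dual bases be $(V_i,\eta_i,\epsilon_i)$ and $(V_j',\eta_j',\epsilon_j')$, and put
\[
g_{ij} = \epsilon_j'V_i \circ V_j'gV_i \circ V_j'\eta_i \colon V_j' \to V_i.
\]
The interchange law and the dual basis identities give
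\[
\sum_j Z'g_{ij} \circ \eta_j' = gV_i \circ \eta_i, \qquad \sum_i \epsilon_i \circ g_{ij}Z = \epsilon_j' \circ V_j'g.
\]
Using these and the naturality of $b$, we obtain
\begin{align*}
\cl_b(Z, f \circ Xg)
&= \sum_i \epsilon_iY \circ V_if \circ b_{XZ',V_i} \circ X(gV_i \circ \eta_i) \\
&= \sum_{i,j} (\epsilon_i \circ g_{ij}Z)Y \circ V_j'f \circ b_{XZ',V_j'} \circ X\eta_j'
= \cl_b(Z', gY \circ f).
\end{align*}
For the last assertions, take $g = 1_Z$, and use $b_{X,\one} = 1_X$.
\end{proof}

\section{The isomorphism criterion\label{sec:criterion}}

We call $\cC$ \emph{admissible} if we are in the ordinary setting, or if we are in the linear setting and every $\End_\cC(X)$ is PI. For example, a linear category whose morphism spaces are finitely generated $\kk$-modules is admissible. We first show that $\Theta$ detects duals one object at a time.

\begin{prop} \label{local}
Let $Z$ be an object of $\cC$.
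\begin{enumerate}
\item If $Z$ has a left dual in $\Kar(\cC)$, then $\Theta(\cl_\xi(Z,f)) = [Z,f]$ for all $f \colon XZ \to ZY$.
\item If $\cC$ is admissible and $[Z,f] \in \vtr(\cC)$ lies in the image of $\Theta$ for all $f \in \End_\cC(Z)$, then $Z$ has a left dual in $\Kar(\cC)$. In the ordinary setting, it is enough to consider $f = 1_Z$.
\end{enumerate}
\end{prop}

\begin{proof}
\begin{enumerate}[wide]
\item Choose a dual basis of $Z$. By \eqref{comp} and \eqref{slide},
\[
\rho_{XZ,V_i} \circ [Z,\eta_iXZ] = [ZV_i, \eta_iXZV_i] = [\one, X\eta_i].
\]
Thus $\Theta(\xi_{XZ,V_i} \circ X\eta_i) = [Z,\eta_iXZ]$, and so
\[
\Theta(\cl_\xi(Z,f)) = \sum_i [Z, Z\epsilon_iY \circ ZV_if \circ \eta_iXZ] = \sum_i [Z, (Z\epsilon_i \circ \eta_iZ)Y \circ f] = [Z,f].
\]

\item By Lemma~\ref{basis}, we must show that $1_Z$ is nuclear. Consider first the ordinary setting. Since $(g \circ f)^{n+1} = g \circ (f \circ g)^n \circ f$, whether an endomorphism has a nuclear power depends only on its class in $\vtr(\cC)$. By Proposition~\ref{power}, some power of $1_Z$ is nuclear, as required.

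In the linear setting, let $\cD$ be the quotient of the $\kk$-linear category $\cC$ by the ideal of nuclear morphisms. Its endomorphism rings are PI. By Proposition~\ref{power}, the class in $\vtr(\cD)$ of every endomorphism of $Z$ is a sum of classes of nilpotent endomorphisms. So $1_Z = 0$ in $\cD$, by Lemma~\ref{PI}. \qedhere
\end{enumerate}
\end{proof}

\begin{theo} \label{main}
Consider the following conditions.
\begin{enumerate}
\item The category $\Kar(\cC)$ is left rigid.
\item The functor $\Theta \colon \Aff(\cC) \to \ltr(\cC)$ is an isomorphism.
\item The functor $\Theta$ is full.
\item The map $\Theta \colon \End_{\Aff(\cC)}(\one) \to \vtr(\cC)$ is surjective.
\end{enumerate}
Each condition implies the next. If $\cC$ is admissible, then all four are equivalent.
\end{theo}

\begin{proof}
Clearly (b) implies (c), and (c) implies (d) by \eqref{unit}. If $\cC$ is admissible, then (d) implies (a) by Proposition~\ref{local}(b) and Lemma~\ref{basis}.

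Now assume (a). By Lemmas~\ref{basis} and~\ref{close}, the rule $\Psi[Z,f] = \cl_\xi(Z,f)$ is well defined on the morphisms of $\htr(\cC)$, and $\Psi[\one,f] = f$. In the computations below we suppress the indices of dual bases, and the sums over them.

Let $f \colon WZ \to ZX$ and $g \colon XZ' \to Z'Y$. If $(V,\eta,\epsilon)$ and $(V',\eta',\epsilon')$ are dual bases of $Z$ and $Z'$, then
\[
(V'V,\ Z\eta'V \circ \eta,\ \epsilon' \circ V'\epsilon Z')
\]
is a dual basis of $ZZ'$. Put $\hat f = \epsilon X \circ Vf$ and $\hat g = \epsilon'Y \circ V'g$. Using \eqref{coil1}, then \eqref{coil2}, and then the interchange law, we have
\begin{align*}
\Psi([Z',g] \circ [Z,f])
&= \hat g \circ V'\hat fZ' \circ \xi_{VWZZ',V'} \circ \xi_{WZZ'V',V} \circ WZ\eta'V \circ W\eta \\
&= \hat g \circ \xi_{XZ',V'} \circ \hat fZ'V' \circ VWZ\eta' \circ \xi_{WZ,V} \circ W\eta \\
&= (\hat g \circ \xi_{XZ',V'} \circ X\eta') \circ (\hat f \circ \xi_{WZ,V} \circ W\eta)
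= \Psi[Z',g] \circ \Psi[Z,f].
\end{align*}
So $\Psi \colon \htr(\cC) \to \Aff(\cC)$ is a functor. The same relations give
\begin{align*}
\xi_{X,Z} \circ \Psi(\rho_{X,Z})
&= Z\epsilon X \circ \xi_{VZX,Z} \circ \xi_{ZXZ,V} \circ ZX\eta \\
&= Z\epsilon X \circ \xi_{ZX,ZV} \circ ZX\eta
= Z\epsilon X \circ \eta ZX = 1_{ZX}.
\end{align*}
Hence $\Psi(\rho_{X,Z}) = \xi_{X,Z}^{-1}$. In particular, $\Psi$ inverts $\tau$, and so it extends to $\ltr(\cC)$. The composite $\Psi \circ \Theta$ fixes the generators of $\Aff(\cC)$. The composite $\Theta \circ \Psi$ fixes every $[Z,f]$ by Proposition~\ref{local}(a), and therefore every fraction. This proves (b).
\end{proof}

\begin{rem}
When $\cC$ itself is left rigid, $\Psi$ is the functor $\Theta'$ of \cite[Th.~9.4(b)]{MS21}, and (b) can also be deduced from the universal property in \cite[\S3.1]{BPW19}. The main new content of Theorem~\ref{main} is that (d) implies (a).
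\end{rem}

Let $\cC^\rev$ denote $\cC$ with the tensor product reversed. Left duals in $\cC^\rev$ are right duals in $\cC$.

\begin{theo} \label{exact}
Suppose $\cC$ is admissible.
\begin{enumerate}
\item The categories $\Aff(\cC)$ and $\htr(\cC)$ are canonically isomorphic if and only if $\Kar(\cC)$ is left rigid and every $\tau_X$ is invertible in $\htr(\cC)$.
\item If $\cC$ is braided, then they are canonically isomorphic if and only if $\Kar(\cC)$ is rigid.
\item The canonical isomorphism exists for both $\cC$ and $\cC^\rev$ if and only if $\Kar(\cC)$ is rigid.
\end{enumerate}
In each part, the ``if'' direction holds without admissibility.
\end{theo}

\begin{proof}
Part (a) is immediate from Theorem~\ref{main}. Suppose that $X$ has a right dual in $\Kar(\cC)$. By Lemma~\ref{basis} for $\cC^\rev$, there are $\eta_i \colon \one \to V_iX$ and $\epsilon_i \colon XV_i \to \one$ with $\sum_i \epsilon_iX \circ X\eta_i = 1_X$. As in \cite[Th.~9.4(a)]{MS21}, we then have
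\[
\sum_i [V_i, \eta_i \circ \epsilon_i] \circ \tau_X = \sum_i [XV_i, X\eta_i \circ X\epsilon_i] = \sum_i [\one, \epsilon_iX \circ X\eta_i] = 1_X.
\]
Since $\tau_X$ is central, it is invertible. Now (c) follows from (a). So does (b), because a left rigid braided category is rigid.
\end{proof}

We also obtain the description of the center in \cite[Th.~10.5]{MS21} without assuming a braiding.

\begin{cor}
If $\Kar(\cC)$ is right rigid, then $\Aff(\cC) \cong \ltr(\cC^\rev)$. If $\Kar(\cC)$ is left rigid or right rigid, then $\End_{\Aff(\cC)}(\one) \cong \vtr(\cC)$. The composite $[g] \circ [f]$ corresponds to $[f \otimes g]$ in the left rigid case, and to $[g \otimes f]$ in the right rigid case.
\end{cor}

\begin{proof}
Inverting \eqref{coil1} and \eqref{coil2} gives the defining relations of $\Aff(\cC^\rev)$. So sending coils to inverse coils is an isomorphism $\Aff(\cC^\rev) \cong \Aff(\cC)$. Now use Theorem~\ref{main}, \eqref{unit}, and \eqref{comp}.
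\end{proof}

\section{Examples\label{sec:examples}}

\subsection{Monotone maps}

Let $\cP$ be the monoid of unbounded order-preserving maps $\N \to \N$, where $0 \in \N$ and $XY$ is the map $q \mapsto X(Y(q))$. We view $\cP$ as an ordinary monoidal category, with one morphism $X \to Y$ if $X \le Y$ pointwise and none otherwise. Adjoints in monoids of this kind were studied by Lambek; see \cite{Lam94,Bar04}. Let $\cP_0$ be the full monoidal subcategory of maps that fix all sufficiently large integers.

Both categories are Karoubian, since their only endomorphisms are identities. Both are left rigid, the left dual of $X$ being $q \mapsto \min\{m : q \le X(m)\}$. Neither is right rigid, since $XV \le \one$ forces $X(0) = 0$.

In the horizontal trace of either category, an endomorphism of $X$ is a class $[Z]$ with $XZ \le ZX$. The relation \eqref{slide} becomes
\begin{equation} \label{step}
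[Z] = [Z'] \quad \text{whenever} \quad Z \le Z' \text{ and } XZ' \le ZX.
\end{equation}
We have $1_X = [\one]$ and $\tau_X = [X]$.

\begin{prop} \label{nonrigid}
The categories $\Aff(\cP_0)$ and $\htr(\cP_0)$ are canonically isomorphic, although $\Kar(\cP_0) = \cP_0$ is not rigid.
\end{prop}

\begin{proof}
By Theorem~\ref{exact}(a), it suffices to show that $\tau_X = 1_X$ for all $X$. For $k \in \N$, define $Z_k \in \cP_0$ by
\[
Z_k(q) = \begin{cases} \min(q,X(k)) & \text{if } q < k, \\ X(q) & \text{if } q \ge k. \end{cases}
\]
Then $Z_0 = X$, and $Z_k = \one$ for large $k$. We show that $Z_k$ and $Z_{k+1}$ are related by \eqref{step}. Let $q \in \N$ and $p = X(q)$.

Suppose $X(k) \ge k$. Then $Z_k$ fixes all integers less than $k$, and $Z_{k+1}$ fixes all integers at most $k$. So $Z_{k+1} \le Z_k$, and we need $X(Z_k(q)) \le Z_{k+1}(p)$.
\begin{itemize}
\item If $p > k$, this holds because $Z_k(q) \le p$ and $Z_{k+1}(p) = X(p)$.
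\item If $p \le k$ and $q < k$, both sides equal $p$.
\item If $p \le k \le q$, then $k \le X(k) \le p \le k$, and both sides equal $k$.
\end{itemize}

Suppose $X(k) < k$. Then $Z_k(m) = \min(m,X(k))$ for all $m \le k$. So $Z_k \le Z_{k+1}$, and we need $X(Z_{k+1}(q)) \le Z_k(p)$.
\begin{itemize}
\item If $q \le k$, the left side is at most $p$. The right side equals $p$, since $p \le X(k) < k$.
\item If $q > k$ and $p \ge k$, both sides equal $X(p)$.
\item If $q > k > p$, then $X(p) \le X(k) \le p$, and so $X(p) \le Z_k(p)$. \qedhere
\end{itemize}
\end{proof}

\begin{eg} \label{successor}
Let $S \in \cP$ be the map $q \mapsto q+1$. If $Z \le \one$ and $S \le ZS$, then $Z = \one$. If $\one \le Z'$ and $SZ' \le S$, then $Z' = \one$. By \eqref{step}, $\one$ is therefore the only representative of $1_S$ in $\htr(\cP)$. Since $[Z] \circ \tau_S = [SZ]$ and $SZ$ never takes the value $0$, the Dehn twist $\tau_S$ is not invertible. Thus $\Aff(\cP) \cong \ltr(\cP)$, but the localization cannot be omitted.
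\end{eg}

\subsection{The Weyl algebra}

The following linear variant of \cite[Ex.~9.5]{MS21} shows that Theorem~\ref{main} needs some finiteness condition.

\begin{eg} \label{Weyl}
Let $\kk$ be a field of characteristic zero and let $W$ be the first Weyl algebra, so that $W = [W,W]$. Let $\cC$ have objects $\go^m$ for $m \in \N$, with $\End(\go^m) = W^{\otimes m}$ and no nonzero morphisms between distinct objects. Every morphism $\one \to \go V$ is zero, and so $\go$ has no dual basis. We claim that $\Theta$ is nevertheless an isomorphism.

There are no nonzero morphisms between distinct objects on either side. We have $\End_{\htr(\cC)}(\go^m) = \bigoplus_{n \ge 0} H_{m,n}$. Here $H_{m,n}$ is the quotient of $W^{\otimes(m+n)}$ that identifies right multiplication in factor $m+j$ with left multiplication in factor $j$, for $1 \le j \le n$. Thus $H_{0,n} = (W/[W,W])^{\otimes n} = 0$ for $n \ge 1$, and $\End(\one) = \kk$ on both sides.

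Let $m \ge 1$, and put $\rho = \rho_{\go^{m-1},\go}$ and $\xi = \xi_{\go^{m-1},\go}$. The factors in each residue class modulo $m$ contribute $W \otimes_W \dotsb \otimes_W W = W$ to $H_{m,n}$. So $a \mapsto a \circ \rho^n = [\go^n,\go^n a]$ is a bijection $W^{\otimes m} \to H_{m,n}$. Since $\tau_{\go^m} = \rho^m$, we get
\[
\End_{\ltr(\cC)}(\go^m) = \bigoplus_{n \in \Z} W^{\otimes m} \circ \rho^n,
\]
with each summand free of rank one over $W^{\otimes m}$. By \eqref{coil1} and \eqref{coil2}, we also have $\End_{\Aff(\cC)}(\go^m) = \sum_{n \in \Z} W^{\otimes m} \circ \xi^{-n}$. Since $\Theta(\xi^{-1}) = \rho$, the claim follows.
\end{eg}

\section{Faithfulness}

We now study the functor $\cC \to \Aff(\cC)$ for braided $\cC$. Duals can take the place of the twist used in \cite[Cor.~3.4]{MS21}.

\begin{prop} \label{faithful}
If $\cC$ is braided and $\Kar(\cC)$ is rigid, then $\cC \to \Aff(\cC)$ is faithful.
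\end{prop}

\begin{proof}
By Theorem~\ref{exact}(b), it suffices to show that $f \mapsto [\one,f]$ is injective. By Lemma~\ref{close}, the map $\cl_\beta$ associated to the braiding $\beta$ is a left inverse.
\end{proof}

\subsection{Triple systems}

We work in the linear setting. A \emph{signed triple system} consists of a nonempty finite set of \emph{points}, a collection of three-element subsets called \emph{lines}, and a function $\sigma$ from lines to $\{\pm 1\}$. We require that every point lie on a line, and that distinct lines share at most one point.

Call a word in the points \emph{live} if its letters are distinct and lie on a common line. Live words have length at most three. If $u$ is live of length three, let $\sigma(u)$ be the sign of its line. For live words $u$ and $v$, write $u \sim v$ in the following cases:
\begin{itemize}
\item $u = v$;
\item both have length two, and they are completed to lines by the same third point;
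\item both have length three.
\end{itemize}
This is an equivalence relation. If $u \sim v$ and $u' \sim v'$, then $uu'$ is live if and only if $vv'$ is, and in that case $uu' \sim vv'$.

Let $\cC_\sigma$ be the category whose objects are all words, where $\Hom(u,v)$ is free on one element $e_{v,u}$ if $u \sim v$ and is zero otherwise. Composition is given by $e_{w,v} \circ e_{v,u} = e_{w,u}$. Words that are not live are zero objects, and so there are finitely many nonzero objects. Put $s(u,u') = \sigma(uu')$ if $uu'$ is live, $u$ has length one, and $u'$ has length two. Put $s(u,u') = 1$ in all other cases. The tensor product is concatenation on objects, and
\begin{equation} \label{tensor}
e_{v,u} \otimes e_{v',u'} = \begin{cases} s(v,v')\,s(u,u')\, e_{vv',uu'} & \text{if } uu' \text{ is live}, \\ 0 & \text{otherwise}. \end{cases}
\end{equation}
We omit the subscripts on $e$ when the domain and codomain are clear.

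\begin{lem}
The category $\cC_\sigma$ is strict monoidal and admits a braiding. If all lines are positive, the braiding can be taken to be symmetric.
\end{lem}

\begin{proof}
The interchange law holds because $s(v,v')^2 = 1$, and the empty word is a strict unit. Associativity need only be checked for morphisms whose domains are three nonempty words with live concatenation. Such words are letters, and so the morphisms are multiples of identities.

Orient each negative line cyclically. For distinct collinear points $i,j$, put $c(i,j) = -1$ if their line is negative and $j$ is the successor of $i$, and put $c(i,j) = 1$ otherwise. For every live word $ijk$, we then have
\begin{equation} \label{signs}
c(i,j)\,c(i,k) = c(i,k)\,c(j,k) = \sigma(ijk).
\end{equation}
Let $\beta_{u,v}$ be the identity if $u$ or $v$ is empty, and zero if $uv$ is not live. In the remaining cases, put
\[
\beta_{i,j} = c(i,j)\,e, \qquad \beta_{i,jk} = \sigma(ijk)\,e, \qquad \beta_{jk,i} = \sigma(ijk)\,e.
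\]
The only nontrivial hexagon identities are
\[
\beta_{i,jk} = (1_j \otimes \beta_{i,k}) \circ (\beta_{i,j} \otimes 1_k), \qquad \beta_{ij,k} = (\beta_{i,k} \otimes 1_j) \circ (1_i \otimes \beta_{j,k})
\]
for live words $ijk$. All the words in them lie on one line, so the signs in \eqref{tensor} cancel, and the identities reduce to \eqref{signs}.

The only nontrivial instances of naturality involve $f = e_{j'k',jk}$, where $ijk$ and $ij'k'$ are live. Let their signs be $a$ and $a'$. Then
\begin{equation} \label{whisker}
1_i \otimes f = aa'e, \qquad f \otimes 1_i = e.
\end{equation}
Hence $\beta_{i,j'k'} \circ (1_i \otimes f) = ae = (f \otimes 1_i) \circ \beta_{i,jk}$ and $\beta_{j'k',i} \circ (f \otimes 1_i) = a'e = (1_i \otimes f) \circ \beta_{jk,i}$. If all lines are positive, then no signs occur, and $\beta$ is symmetric.
\end{proof}

Let $A_\sigma$ be the $\kk$-algebra with invertible generators $z$ and $x_i$, for $i$ a point, and relations
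\begin{equation} \label{Arel}
x_ix_jx_k = \sigma(ijk)\,z \qquad \text{for all live words } ijk.
\end{equation}
Comparing the orderings of a line shows that $x_i$ and $x_j$ commute when $i$ and $j$ are collinear. It follows that $z$ is central.

\begin{prop} \label{compute}
For any live word $w$ of length three, $\End_{\Aff(\cC_\sigma)}(w) \cong A_\sigma$. The functor $\cC_\sigma \to \Aff(\cC_\sigma)$ is faithful if and only if $\kk \to A_\sigma$ is injective.
\end{prop}

\begin{proof}
Nonzero generating morphisms preserve the length of words, and so we can treat the live words of each length separately. In length at most two, no signs occur in \eqref{tensor}. So $\xi_{u,v} \mapsto e_{vu,uv}$ defines a retraction onto $\cC_\sigma$ in these lengths. The second assertion therefore follows from the first.

Use the isomorphisms $e$ to identify all live words of length three with $w$. Then $\End_{\Aff(\cC_\sigma)}(w)$ is the $\kk$-algebra generated by the invertible coils between these words, subject to \eqref{coil1} and \eqref{coil2}. By \eqref{whisker}, relation \eqref{coil2} says precisely that the $\xi_{ijk,\one}$ are all equal and that
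\[
\xi_{jk,i} = \sigma(ijk)\,x_i, \qquad \xi_{i,jk} = \sigma(ijk)\,y_i, \qquad \xi_{\one,ijk} = z,
\]
where $x_i$ and $y_i$ depend only on $i$, and $z$ is independent of $i,j,k$. The cases of \eqref{coil1} with $Y$ or $Z$ empty say that $\xi_{ijk,\one} = 1$. The remaining cases are $(X,Y,Z) = (i,j,k)$, $(\one,i,jk)$, and $(\one,jk,i)$. They say that
\[
\sigma(ijk)\,y_i = x_jx_k, \qquad z = x_iy_i, \qquad z = y_ix_i.
\]
Use the second relation to eliminate $y_i$. The first then becomes \eqref{Arel}, and the third follows from the centrality of $z$.
\end{proof}

\subsection{A counterexample}

The parity argument in the next proof is that of the Mermin--Peres magic square \cite{Mer90}. Including the diagonal lines forces all nine variables to commute.

\begin{theo} \label{plane}
Consider the nine points and twelve lines of the affine plane $\mathbb{F}_3^2$, and let exactly one line be negative. Then $1_w = -1_w$ in $\Aff(\cC_\sigma)$ for every live word $w$ of length three. Hence, if $2 \ne 0$ in $\kk$, the braided category $\cC_\sigma$ does not map faithfully to its affinization. If $2 \in \kk^\times$, then $w$ becomes a zero object.
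\end{theo}

\begin{proof}
Any two points are collinear, and so $A_\sigma$ is commutative. Multiplying \eqref{Arel} over the parallel class containing the negative line gives $\prod_i x_i = -z^3$. Any other parallel class gives $\prod_i x_i = z^3$. Since $z$ is invertible, $1 = -1$ in $A_\sigma$. Now apply Proposition~\ref{compute}.
\end{proof}

\begin{rem}
This category has $1+9+9+1 = 20$ isomorphism classes of nonzero objects, and over a field its additive envelope is semisimple. It also gives a counterexample in the ordinary setting, namely its braided subcategory with morphisms $0$ and $\pm e_{v,u}$. Indeed, the derivation of $1_w = -1_w$ uses only composition and the fact that coils commute with $-1$, which is a case of \eqref{coil2}.
\end{rem}

\subsection{Undecidability}

A \emph{solution group} \cite[Def.~2.1]{Slo20} is given by a finite presentation of the following kind. The generators are elements $g_a$ and a central element $J$, all of square one. Each further relation either makes two of the $g_a$ commute, or has the form $g_{a_1} \dotsm g_{a_m} = J^\nu$, where the $g_{a_l}$ are required to commute pairwise. We use two results of Slofstra.
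\begin{itemize}
\item If $G$ is a finitely presented group and $J' \in G$ is central with $(J')^2 = 1$, then $G$ embeds in a solution group so that $J' \mapsto J$; see \cite[Th.~3.1]{Slo20}.
\item It is undecidable whether $J = 1$ in a given solution group; see \cite[Cor.~3.3]{Slo20} and its proof.
\end{itemize}

\begin{theo} \label{wild}
Let $\kk$ be a field of characteristic different from two.
\begin{enumerate}
\item No algorithm decides, given a signed triple system, whether $\cC_\sigma \to \Aff(\cC_\sigma)$ is faithful.
\item For every finitely presented group $G$, there is a symmetric category $\cC_\sigma$ such that $\End_{\Aff(\cC_\sigma)}(w)$ is the group algebra of a group containing $G$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $S$ be a finite set with a distinguished element $o$. Let $R \subseteq S^3 \times \Z/2$ contain $(o,a,a,0)$ and $(a,o,a,0)$ for all $a \in S$. Define $\Gamma(S,R)$ to be the group generated by the $g_a$, $a \in S$, and a central element $J$, with relations $J^2 = 1$ and
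\[
g_ag_b = g_bg_a = J^\nu g_c, \qquad (a,b,c,\nu) \in R.
\]
Note that $g_o = 1$.

Every solution group can be effectively put in this form. We encode $g_a^2 = 1$ by $(a,a,o,0)$. We encode the commutation of $g_a$ and $g_b$ by $(a,b,d,0)$, where $d$ is a new symbol. We encode $g_{a_1} \dotsm g_{a_m} = J^\nu$ by $(d_{l-1},a_l,d_l,0)$ for $1 \le l \le m$, together with $(d_m,o,o,\nu)$, where $d_0 = o$ and $d_1,\dotsc,d_m$ are new symbols.

Next, suppose that two distinct elements of $R$ agree in two of their first three entries. If they agree in all three, then $J = 1$, and we stop. Otherwise they imply a relation $g_{d'} = J^\mu g_d$ with $d' \notin \{d,o\}$. We use it to eliminate $d'$, which gives a presentation of the same form with a smaller set $S$. After finitely many steps, we have either found that $J=1$, or reached a presentation in which no two elements of $R$ agree in two of their first three entries.

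In the latter case, take three points $a^1,a^2,a^3$ for each $a \in S$, and a line $\{a^1,b^2,c^3\}$ of sign $(-1)^\nu$ for each $(a,b,c,\nu) \in R$. This is a signed triple system. Let $\Gamma = \Gamma(S,R)$, and write $\Z^3$ multiplicatively with basis $p,q,z$. We claim that
\begin{equation} \label{groupalg}
A_\sigma \cong \kk[\Gamma \times \Z^3]/(J+1).
\end{equation}
The assignment
\begin{equation} \label{assign}
x_{a^1} \mapsto pg_a, \qquad x_{a^2} \mapsto qg_a, \qquad x_{a^3} \mapsto zp^{-1}q^{-1}g_a^{-1}, \qquad z \mapsto z
\end{equation}
respects \eqref{Arel}. To construct an inverse, set $p = x_{o^1}$ and $q = x_{o^2}$ in $A_\sigma$. The point $o^1$ is collinear with every $a^2$ and $a^3$. So $p$ commutes with all $x_{a^2}$ and $x_{a^3}$, and hence with $x_{a^1} = zx_{a^3}^{-1}q^{-1}$. Thus $p$ is central, and by symmetry so is $q$. Set $g_a = p^{-1}x_{a^1}$. The lines given by $(a,o,a,0)$ and $(o,a,a,0)$ show that the formulas \eqref{assign} hold as equalities in $A_\sigma$. The line given by $(a,b,c,\nu)$ then yields $g_ag_b = g_bg_a = (-1)^\nu g_c$. This proves \eqref{groupalg}.

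The right side of \eqref{groupalg} is zero if $J = 1$. Otherwise, it has a basis indexed by the cosets of $\langle J \rangle$. By Proposition~\ref{compute}, the functor $\cC_\sigma \to \Aff(\cC_\sigma)$ is faithful if and only if $J \ne 1$. This proves (a).

For (b), embed $G \times \Z/2$ in a solution group $\Gamma'$, sending the generator of $\Z/2$ to $J$. Then $G$ embeds in $H = \Gamma'/\langle J \rangle$. Replacing every $\nu$ by $0$ in the presentation of $\Gamma'$ gives the solution group $H \times \Z/2$. For this group the construction above never stops early, and it produces only positive lines. So $\cC_\sigma$ is symmetric, and $A_\sigma \cong \kk[H \times \Z^3]$ by \eqref{groupalg}.
\end{proof}

\begin{rem}
The morphism spaces of $\htr(\cC_\sigma)$ are finite dimensional and can be computed by linear algebra. Hess and Rasekh observe in \cite[\S3]{HR21} that the Hochschild homology of a general monoidal category has only been described by generators and relations. Theorem~\ref{wild} shows that, for the affinization, there is no general effective description of the kind that Theorem~\ref{main} provides for left rigid categories.
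\end{rem}

\section{Extension to 2-categories\label{sec:2cat}}

Let $\fC$ be a strict 2-category, either ordinary or linear, with horizontal composition written as juxtaposition. The objects of $\Aff(\fC)$ and $\htr(\fC)$ are the 1-endomorphisms of $\fC$; see \cite[Def.~11.1]{MS21} and \cite[\S2.4]{BHLZ17}. There is a coil $\xi_{X,Y}$ whenever both $XY$ and $YX$ are defined. A morphism in $\htr(\fC)$ from $X \colon x \to x$ to $Y \colon y \to y$ is a sum of classes $[Z,f]$, with $Z \colon y \to x$ and $f \colon XZ \to ZY$.

The formulas of Section~\ref{sec:compare} define $\tau$, $\ltr(\fC)$, and $\Theta$. In place of \eqref{unit}, we have
\[
\Hom_{\ltr(\fC)}(1_x,1_y) = \vtr(\fC(y,x)).
\]
We form $\Kar(\fC)$ by completing each category $\fC(y,x)$. In the linear setting, we call $\fC$ admissible if the endomorphism ring of each 1-morphism is PI.

\begin{theo}
If $\fC$ is ordinary, or linear and admissible, then the following are equivalent.
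\begin{enumerate}
\item Every 1-morphism of $\fC$ has a left dual in $\Kar(\fC)$.
\item The functor $\Theta \colon \Aff(\fC) \to \ltr(\fC)$ is an isomorphism.
\item The map $\Theta \colon \Hom_{\Aff(\fC)}(1_x,1_y) \to \vtr(\fC(y,x))$ is surjective for all objects $x,y$.
\end{enumerate}
The categories $\Aff(\fC)$ and $\htr(\fC)$ are canonically isomorphic if and only if these conditions hold and $\tau$ is invertible.
\end{theo}

\begin{proof}
For $Z,Z' \colon y \to x$, define nuclear 2-morphisms by \eqref{nuc}, with $V_i \colon x \to y$, $\eta_i \colon 1_x \to Z'V_i$, and $\epsilon_i \colon V_iZ \to 1_y$. They form an ideal of $\fC(y,x)$. All the horizontal composites in the proofs of Lemma~\ref{basis}, Lemma~\ref{close} (for $b = \xi$), Proposition~\ref{local}(a), and Theorem~\ref{main} are then defined. Those computations show that (a) implies (b). Clearly (b) implies (c).

The proof of Proposition~\ref{power} applies to a morphism $1_x \to 1_y$, with $X_0 = Y_0 = 1_x$ and $X_{n+1} = Y_{n+1} = 1_y$. It shows that the image of the map in (c) consists of sums of classes of endomorphisms with a nuclear power. Applying the argument of Proposition~\ref{local}(b) to the category $\fC(y,x)$, we see that (c) implies (a). The last assertion follows as in Theorem~\ref{exact}(a).
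\end{proof}

\end{document}
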